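\documentclass[leqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\gm}{\gamma}
\newcommand{\vk}{\kappa}
\newcommand{\lm}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dn}{dn}

\title{Shortening-straightening flow for curves of infinite length\\ without decay at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steepest descent flow of the total squared curvature plus a multiple of the length, for complete curves of infinite length. Earlier results require that the tangent differ from one fixed direction by a square integrable function. We prove that a curve of bounded geometry in $\R^2$ or $\R^3$ has a unique global flow as soon as its bending energy in unit balls is uniformly bounded. No direction and no decay are prescribed at the ends. If the length grows linearly, then for most times $t$ the solution approaches stationary curves throughout a ball of radius of order $\sqrt t$. If the initial curve is straight on average, the limits are lines or borderline elasticae.
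\end{abstract}

\section{Introduction}

The steepest descent flow of a geometric functional on closed curves can be analysed through the decay of the functional itself. This tool is lost for curves of infinite length. For the curve shortening flow, the maximum principle replaces it and gives global solutions with no decay at infinity (\cite{CZ}, \cite{EH}). Here we obtain results of this kind for a flow of fourth order.

Let $\gm$ be a curve in $\R^n$, $n\ge2$, with arc length $s$, unit tangent $\tau=\pd_s\gm$ and curvature vector $\vk=\pd_s^2\gm$. For a constant $\lm>0$, put
\[
E(\gm)=\lm^2\mL(\gm)+\mE(\gm),\qquad \mL(\gm)=\int_\gm ds,\qquad \mE(\gm)=\int_\gm|\vk|^2\,ds.
\]
The steepest descent flow of $E$ is
\begin{equation}\label{flow}
\pd_t\gm=V:=-2\nabla_s^2\vk-|\vk|^2\vk+\lm^2\vk,
\end{equation}
where $\nabla_s$ is the normal part of $\pd_s$. It is called the shortening-straightening flow, or the elastic flow. Curves with $V\equiv0$ are called stationary, or elasticae.

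For closed curves, global existence is due to Polden \cite{P} and to Dziuk, Kuwert and Sch\"atzle \cite{DKS}. Curves of infinite length were first treated by Novaga and Okabe \cite[Theorem 1.1]{NO}. Their initial curve $(\phi_0,\psi_0)$ is planar and has unit speed, all derivatives of its curvature lie in $L^2$, and
\begin{equation}\label{NO}
\phi_0'\to1,\qquad \psi_0=O(|x|^{-\alpha})\ \text{ with }\alpha>\tfrac12,\qquad \psi_0'\in L^2(\R).
\end{equation}
They construct a global solution. They also show that, along a sequence of times and after translations, it converges to a stationary curve with $\mE<\infty$, that is, to a line or a borderline elastica.

The strongest result known to us is that of Miura and Rupp \cite[Theorem 2.8]{MR}; see also \cite{MR2}. They consider curves of bounded geometry in $\R^n$ such that
\begin{equation}\label{MR}
\int_\gm\bigl(|\vk|^2+|\tau-\be|^2\bigr)\,ds<\infty
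\end{equation}
for a unit vector $\be$. They prove global existence, uniqueness, and subconvergence along every sequence of times to a line or a borderline elastica with asymptotic direction $\be$. Their proof rests on the decay of an energy equivalent to \eqref{MR}.

Condition \eqref{MR} excludes a smoothed letter V, the graph of an almost periodic function, and any curve with infinitely many loops of unit size. We therefore ask whether the flow exists, and whether it still relaxes, when no finite energy is available. We consider the problem
\begin{equation}\label{SS}
\pd_t\gm=V\ \text{ on }\R\times[0,\infty),\qquad \gm(x,0)=\gm_0(x). \tag{SS}
\end{equation}
Write $B_R(p)$ for the open ball, and $B_R=B_R(0)$. The initial curve is smooth, may intersect itself, and satisfies
\begin{equation}\label{A1}
|\gm_0'|\equiv1,\qquad \sup_\R|\pd_x^m\vk_0|<\infty\quad\text{for all }m\ge0. \tag{A1}
\end{equation}
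We also assume that, as $R\to\infty$,
\begin{equation}\label{A2}
\text{(a)}\ \ \sup_{p\in\R^n}\int_{\gm_0^{-1}(B_R(p))}|\vk_0|^2\,dx=O(R^3)
\qquad\text{or}\qquad
\text{(b)}\ \ \sup_{a\in\R}\int_a^{a+R}|\vk_0|^2\,dx=o(R). \tag{A2}
\end{equation}
By a covering argument, for $n=2$ and $n=3$ condition (a) says exactly that
\begin{equation}\label{uloc}
\sup_{p\in\R^n}\int_{\gm_0^{-1}(B_1(p))}|\vk_0|^2\,dx<\infty.
\end{equation}
Two further conditions, again as $R\to\infty$, enter only in the asymptotic analysis:
\begin{gather}
|\gm_0^{-1}(B_R)|=O(R), \tag{A3}\label{A3}\\
\int_{-R}^R\bigl(|\vk_0|^2+|\tau_0-\be|^2\bigr)\,dx=o(R)\quad\text{for some unit vector }\be. \tag{A4}\label{A4}
\end{gather}
We say that a smooth solution has \emph{bounded geometry} if every $\pd_s^m\vk$ is bounded on every finite time interval. In short form, our result is the following.

\begin{thm}\label{main}
Let $\gm_0:\R\to\R^n$ satisfy \eqref{A1} and \eqref{A2}.
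\begin{enumerate}
\item[\rm(i)] Problem \eqref{SS} has exactly one solution with bounded geometry.
\item[\rm(ii)] Assume also \eqref{A3}. For all $K,\ve>0$ there is a set $\mG\subset[1,\infty)$ of lower density at least $1-\ve$ with the following property. Let $t_j\in\mG$, $t_j\to\infty$, and let $p_j=\gm(x_j,t_j)$ satisfy $|p_j|\le K\sqrt{t_j}$. Then a subsequence of the curves $\gm(\cdot,t_j)-p_j$, parametrized by arc length from $x_j$, converges in $C^\infty_{\rm loc}(\R)$ to a stationary curve $\hat\gm$.
\item[\rm(iii)] Assume also \eqref{A4}, which implies \eqref{A3}. Then $\mG$ can be chosen of density one and independent of $K$, so that every such $\hat\gm$ is a line with tangent $\be$ or a planar borderline elastica whose tangent tends to $\be$ at both ends. In particular $\mE(\hat\gm)<\infty$.
\end{enumerate}
\end{thm}

Here the lower density of $\mG$ is $\liminf_{T\to\infty}|\mG\cap[0,T]|/T$. Base points $p_j$ as in (ii) exist for large $K$ whenever
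\begin{equation}\label{dir}
\liminf_{|x|\to\infty}\frac{\gm_0(x)\cdot\be}{x}>0\quad\text{for some unit vector }\be
\end{equation}
(Lemma \ref{meet}), and in particular under \eqref{A4}.

Among curves satisfying \eqref{A1}, part (i) applies whenever $\vk_0\in L^2$ or $\vk_0\to0$, whatever the shape of the ends. For $n\le3$ it also applies whenever the length in unit balls is uniformly bounded. Part (ii), together with \eqref{dir}, covers all Lipschitz graphs and all curves whose tangent has limits at $\pm\infty$ that are not opposite. Part (iii) replaces the finiteness in \eqref{MR} by sublinear growth, and this growth condition is sharp (Remark \ref{sharp}). In particular, \cite[Theorem 1.1]{NO} remains true when both conditions on $\psi_0$ in \eqref{NO} are deleted. Under \eqref{MR} itself, the convergence result of \cite{MR} is stronger than ours, since it needs no exceptional times.

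The difficulty is that an infinite amount of energy may flow in from the ends. Gallay and Slijep\v{c}evi\'c (\cite{GS1}, \cite{GS2}) control such an inflow, and obtain convergence for most times, when the square of the energy flux is bounded by a constant times the dissipation. We follow their strategy, but here the ratio is at least of order $|\vk|^4$ and has no a priori bound. Our main step is to use that $V$ is the derivative of the force $F$ of the classical theory of elasticae (see \cite{LS}). The force controls $|\vk|^2$ pointwise, and it is itself controlled by the dissipation and the mean energy of a long arc. This yields a Riccati inequality for the energy in large balls (Lemma \ref{key}), similar to the one behind the results of B\'enilan, Crandall and Pierre \cite{BCP} on the porous medium equation. The use of cut-off functions in the ambient space comes from \cite{KS}, and the term $1-\tau\cdot\be$ in the energy comes from \cite{MR}.

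Section \ref{sec2} contains the estimates, none of which depends on the total length. Section \ref{sec3} proves long time existence and uniqueness (Theorem \ref{exist}), convergence (Theorem \ref{conv}), and the classification of the limits (Theorem \ref{class}).

\section{Compact case and localized estimates}\label{sec2}

In this section $\lm\ge0$, and $C$ depends only on $n$ and $\lm$ unless we say otherwise. All solutions are parametrized by arc length at $t=0$.

\subsection{Evolution equations}

Put
\[
F=(\lm^2-3|\vk|^2)\tau-2\pd_s\vk,\qquad F_0=F-\lm^2\tau.
\]
Since $\pd_s\vk=\nabla_s\vk-|\vk|^2\tau$, a direct computation gives
\begin{equation}\label{force}
V=\pd_sF,\qquad V\cdot\tau=0,\qquad F_0\cdot\tau=-|\vk|^2.
\end{equation}
In particular $|\vk|^2\le|F_0|$. Because the velocity is normal,
\begin{equation}\label{comm}
\pd_t\,ds=-(\vk\cdot V)\,ds,\qquad \pd_t\pd_s=\pd_s\pd_t+(\vk\cdot V)\pd_s.
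\end{equation}
The first formula shows that, for a solution with bounded geometry, $|\pd_x\gm|$, its reciprocal and all its derivatives are bounded on finite time intervals.

By a \emph{monomial} we mean a product of components of $\pd_s^{j_1}\vk,\dots,\pd_s^{j_N}\vk$ whose coefficient is a polynomial in $\tau$. Its \emph{weight} is $\sum_i(j_i+1)$. Induction with \eqref{comm} gives, for $j\ge1$,
\begin{equation}\label{high}
\pd_t\pd_s^j\gm=-2\pd_s^{j+4}\gm+\lm^2\pd_s^{j+2}\gm+Q_j,
\end{equation}
where $Q_j$ is a sum of monomials with $N\ge2$ and weight at most $j+3$.

Fix a vector $\be$ with $|\be|\le1$ and a number $\mu\in\{0,\lm^2\}$, and set
\[
h=|\vk|^2+\mu(1-\tau\cdot\be).
\]

\begin{lem}\label{ident}
Let $\vp(x,t)$ be smooth. In the non-closed case, assume that $\vp$ decays fast enough to allow integration by parts. Then
\begin{equation}\label{id}
\begin{split}
\frac{d}{dt}\int\vp h\,ds={}&-\int\vp\bigl(V-(\lm^2-\mu)\vk\bigr)\cdot V\,ds+\int h\,\pd_t\vp\,ds\\
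&+\int\bigl(2\pd_s^2\vp\,\vk-2\pd_s\vp\,F_0+\mu\,\pd_s\vp\,\be\bigr)\cdot V\,ds.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{comm} we have $\pd_t(\tau\,ds)=\pd_sV\,ds$ and
\[
\pd_t(|\vk|^2ds)=\bigl(2\vk\cdot\pd_s^2V+3|\vk|^2\vk\cdot V\bigr)ds
=\bigl(2\pd_s(\vk\cdot\pd_sV-\pd_s\vk\cdot V)-\pd_sF_0\cdot V\bigr)ds.
\]
Multiply by $\vp$ and integrate by parts. Then use $\pd_sF_0=V-\lm^2\vk$ and $2\pd_s\vk\cdot V=-F_0\cdot V$.
\end{proof}

We use the following known result, which is stated in \cite{DKS} with a different normalization of $t$ and $\lm$.

\begin{thm}[{\cite[Theorem 3.2]{DKS}}]\label{closed}
For $\lm\ge0$, every smooth closed immersed curve in $\R^n$ is the initial value of a smooth solution of \eqref{flow} defined for all $t\ge0$.
\end{thm}

For a closed solution, \eqref{id} with $\vp=1$ and $\mu=0$ gives $\mE'+\frac12\int|V|^2ds\le\frac12\lm^4\mE$. Moreover $|\mL'|\le\frac12\mE+\frac12\int|V|^2ds$. Hence
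\begin{equation}\label{length}
\mL(\gm(t))\ge\mL(\gm(0))-(1+t)\exp(\lm^4t/2)\,\mE(\gm(0)).
\end{equation}

\subsection{Weighted energy estimates}

We first bound the force pointwise.

\begin{lem}\label{point}
On an arc $J$ of length $R$, and for any vector $\be$,
\[
\sup_J|F-\lm^2\be|\le\frac CR\int_J\bigl(|\tau-\be|+|\vk|^2\bigr)ds+\frac C{R^2}+\int_J|V|\,ds.
\]
\end{lem}

\begin{proof}
Choose $\chi\in C_c^\infty(J)$ with $\int\chi\,ds=1$, $0\le\chi\le C/R$ and $|\pd_s\chi|\le C/R^2$. By \eqref{force}, $F$ differs from $\int\chi F\,ds$ by at most $\int_J|V|\,ds$. Furthermore
\[
\int\chi F\,ds-\lm^2\be=\int\bigl(\lm^2\chi(\tau-\be)-3\chi|\vk|^2\tau+2\pd_s\chi\,\vk\bigr)ds,
\]
and $R^{-2}|\vk|\le R^{-1}|\vk|^2+R^{-3}$.
\end{proof}

Write $\langle y\rangle=(1+|y|^2)^{1/2}$. For $R\ge1$ we use two kinds of weights. The \emph{ambient weight} centred at $p\in\R^n$ is
\[
\vp_R=\exp\bigl(-\langle(\gm-p)/R\rangle\bigr).
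\]
The \emph{intrinsic weight} centred at $x_0\in\R$ is
\[
\vp_R=\exp\bigl(-\langle\sigma/R\rangle\bigr),\qquad \sigma(x,t)=\int_{x_0}^x|\pd_x\gm|\,dx.
\]
Whenever $\sigma$ is used, a closed curve is regarded as a periodic curve defined on $\R$. By \eqref{comm},
\begin{equation}\label{sigma}
\pd_t\sigma=-\int_{x_0}^x\vk\cdot V\,ds.
\end{equation}
For either weight we put
\[
H_R=\int\vp_R\,h\,ds,\qquad D_R=\int\vp_R|V|^2\,ds.
\]

\begin{lem}\label{key}
{\rm(i)} Let $\gm$ be a closed solution of length at least $R$, or a solution with bounded geometry whose initial curve satisfies \eqref{A3}. For the ambient weight,
\begin{align}
H_R'+\tfrac12D_R&\le C(\lm^2-\mu+R^{-2})H_R+CR^{-2}\int\vp_R|\vk|^4\,ds,\label{lin}\\
H_R'+\tfrac14D_R&\le C(\lm^2-\mu)H_R+CR^{-2}H_{4R}+CR^{-3}H_{4R}^2.\label{ric}
\end{align}
{\rm(ii)} Let $\gm$ be a solution on $\R$ with bounded geometry. For the intrinsic weight and $\mu=0$,
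\begin{equation}\label{intr}
H_R'\le CH_{4R}\bigl(1+R^{-2}H_{4R}^2\bigr).
\end{equation}
\end{lem}

\begin{proof}
In the non-closed case of (i), on a finite time interval, all integrands below are bounded by a multiple of $\exp(-|\gm_0(x)|/4R)$. By \eqref{A3} this function is integrable and vanishes at infinity. In (ii) the integrands decay exponentially in $x$. So the computations are justified. Write $\vp=\vp_R$. Both weights satisfy
\[
|\pd_s\vp|\le\frac\vp R,\qquad |\pd_s^2\vp|\le C\vp\Bigl(\frac1{R^2}+\frac{|\vk|}R\Bigr),\qquad \vp\le\vp^{1/2}\le\vp^{1/4}\le3\vp_{4R}.
\]

(i) Here $|\pd_t\vp|\le\vp|V|/R$. Both $(1-\tau\cdot\be)^2$ and $|\be-(\be\cdot\tau)\tau|^2$ are at most $2(1-\tau\cdot\be)$. Since $V$ is normal and $|\vk|^2\le|F_0|$, the last two integrals in \eqref{id} are bounded by $CR^{-1}\int\vp|V|(|F_0|+h^{1/2})\,ds$. Young's inequality gives
\begin{equation}\label{step1}
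H_R'+\tfrac34D_R\le C(\lm^2-\mu+R^{-2})H_R+CR^{-2}\int\vp|F_0|^2\,ds.
\end{equation}
Insert $F_0=-3|\vk|^2\tau-2\pd_s\vk$ in one factor of $|F_0|^2$ and integrate by parts:
\[
\int\vp|F_0|^2ds=3\int\vp|\vk|^4ds+2\int\vp(V-\lm^2\vk)\cdot\vk\,ds+2\int\pd_s\vp\,F_0\cdot\vk\,ds.
\]
Absorbing the last term, we find
\[
\int\vp|F_0|^2ds\le6\int\vp|\vk|^4ds+4(H_RD_R)^{1/2}+4R^{-2}H_R.
\]
With \eqref{step1} this proves \eqref{lin}.

Every point lies on an arc of length $R$, and on such an arc $\vp$ varies by a factor of at most $3$. Lemma \ref{point} with $\be=0$ therefore yields
\[
\sup\vp^{1/2}|F_0|\le C\bigl(1+R^{-1}H_{4R}+(RD_R)^{1/2}\bigr).
\]
Since $\int\vp|\vk|^4ds\le3H_{4R}\sup\vp^{1/2}|F_0|$, we obtain
\[
CR^{-2}\int\vp|\vk|^4ds\le\tfrac14D_R+CR^{-2}H_{4R}+CR^{-3}H_{4R}^2.
\]
This proves \eqref{ric}.

(ii) The same argument gives \eqref{ric} with the additional term $\int|\pd_t\vp||\vk|^2ds$ on the right. The weight decreases with $|\sigma|$, so \eqref{sigma} implies
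\[
\vp^{3/4}|\pd_t\sigma|\le\int\vp^{3/4}|\vk||V|\,ds\le(3H_{4R}D_R)^{1/2}.
\]
The additional term is thus at most
\[
CR^{-1}H_{4R}^{3/2}D_R^{1/2}\le\tfrac14D_R+CR^{-2}H_{4R}^3,
\]
and \eqref{intr} follows.
\end{proof}

\subsection{Interior estimates}

Next we localize the interpolation argument of \cite{DKS} to a moving arc. Related weighted estimates appear in \cite{MR}. Fix $x_0\in\R$ and put
\[
I_r(t)=\{x:|\sigma(x,t)|<r\},\qquad Y_k(r,t)=\int_{I_r(t)}|\pd_s^k\vk|^2\,ds.
\]

\begin{lem}\label{interior}
Let $\gm$ be a solution on $\R\times[t_0,t_1]$ with bounded geometry, and suppose that $Y_0(2,t)\le A$ for all $t\in[t_0,t_1]$. For each $k$ there is a constant $C$, depending only on $n$, $\lm$, $k$, $A$ and $t_1-t_0$, such that
\begin{enumerate}
\item[\rm(i)] $Y_k(1,t)\le C(1+Y_k(2,t_0))$ for all $t\in[t_0,t_1]$;
\item[\rm(ii)] $Y_k(1,t_1)\le C$ if $t_1-t_0=1$.
\end{enumerate}
\end{lem}

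\begin{proof}
Let $m=k+2$, $1\le r<r'\le2$ and $d=r'-r$. Let $\Omega_r$ be the set of $(x,t)$ with $x\in I_r(t)$. In case (ii) we also require $t>t_1-r/2$. Choose a function $\eta$ of $(\sigma,t)$, with values in $[0,1]$, that equals $1$ on $\Omega_r$ and $0$ outside $\Omega_{r'}$. We may assume that its first derivatives and its second derivative in $\sigma$ are bounded by $Cd^{-2}$.

Put $X=1+Y_m(r',t)^{1/2}$. The Gagliardo--Nirenberg inequalities on the arc $I_{r'}(t)$, whose length lies in $[2,4]$, give
\[
\|\pd_s^j\vk\|_{L^2}\le CX^{j/m}\quad(j\le m),\qquad
\|\pd_s^j\vk\|_{L^\infty}\le CX^{(j+1/2)/m}\quad(j<m).
\]
Consider a monomial of weight $w$ with $N\ge2$ factors, all of order at most $m$ and at most one of order $m$. Estimating two factors of highest order in $L^2$ and the others in $L^\infty$, we see that its $L^1$ norm is at most $CX^{(w-N/2-1)/m}$.

Now differentiate $\int\eta|\pd_s^k\vk|^2ds$ by means of \eqref{comm} and \eqref{high}. Integrate by parts twice in the leading term, and once in the terms that contain $\pd_s^{m+1}\vk$. The result is $-4\int\eta|\pd_s^m\vk|^2ds$, plus the term containing $\pd_t\eta$, plus integrals of monomials multiplied by $\eta$, $\pd_s\eta$ or $\pd_s^2\eta$. Each monomial has factors of order at most $m$, and either $w\le2m+1$ and $N\ge2$, or $w=2m+2$ and $N\ge3$. So these integrals are bounded by $Cd^{-2}X^{2-1/(2m)}$.

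By \eqref{sigma} we have $|\pd_t\sigma|\le\|\vk\|_{L^2}\|V\|_{L^2}\le CX^{2/m}$ on $I_{r'}(t)$. Hence the term containing $\pd_t\eta$ is at most $Cd^{-2}X^{(2k+2)/m}=Cd^{-2}X^{2-2/m}$. Young's inequality now gives
\begin{equation}\label{hole}
\frac d{dt}\int\eta|\pd_s^k\vk|^2ds+4\int\eta|\pd_s^m\vk|^2ds\le Y_m(r',t)+Cd^{-8m}.
\end{equation}

Let $f(r)=\iint_{\Omega_r}|\pd_s^m\vk|^2ds\,dt$, which is a bounded function of $r$. Let $y_0=Y_k(2,t_0)$ in case (i) and $y_0=0$ in case (ii). Integrating \eqref{hole} over the time interval of $\Omega_{r'}$, we get
\[
f(r)\le\tfrac14f(r')+y_0+Cd^{-8m}.
\]
Iterate this along $r_i=2-\theta^i/2$, where $\theta^{8m}=1/2$. It follows that $f(3/2)\le C(1+y_0)$. A last integration of \eqref{hole}, with $r=1$ and $r'=3/2$, proves the lemma.
\end{proof}

By the Sobolev inequality, the bounds for $k$ and $k+1$ control $|\pd_s^k\vk|$ at $x_0$.

\section{Non compact case}\label{sec3}

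From now on constants may also depend on $\gm_0$.

\subsection{Long time existence}

We approximate $\gm_0$ by closed curves.

\begin{lem}\label{approx}
Assume \eqref{A1}. There are smooth closed curves $\Gamma_j$ of unit speed and length at least $j^2$ that coincide with $\gm_0$ on $[-j,j]$. Each derivative of their curvature is bounded independently of $j$, and so is the integral of $|\vk|^2$ over the added arc.
\end{lem}

\begin{proof}
On $[j,j+\delta]$, interpolate with a fixed cut-off function between $\gm_0$ and its tangent line at $j$. Do the same on $[-j-\delta,-j]$. If $\delta$ is small in terms of $\sup|\vk_0|$, this gives an immersed arc with uniform bounds. It is straight near its final point $P$ and its initial point $Q$, with unit tangents $u$ and $v$ there.

Take a smooth immersion $c:[0,1]\to\R^n$ with $c(0)=c(1)=0$, $c'=u$ near $0$ and $c'=v$ near $1$. Take a smooth function $\chi$ equal to $0$ near $0$ and to $1$ near $1$. Close the arc by
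\[
y\mapsto Lc(y)+P+\chi(y)(Q-P).
\]
For fixed $j$ and $L\to\infty$, this is an immersion with length of order $L$, with $\pd_s^m\vk=O(L^{-m-1})$, and with $\mE=O(L^{-1})$. Choose $L$ large and reparametrize.
\end{proof}

Let $\gm_j$ be the solution starting from $\Gamma_j$ given by Theorem \ref{closed}. Since $\mE(\Gamma_j)\le Cj$, estimate \eqref{length} shows that $\mL(\gm_j(t))\to\infty$ uniformly on finite time intervals. So, for given $R$ and $T$, Lemma \ref{key} applies to $\gm_j$ on $[0,T]$ for all large $j$.

\begin{lem}\label{local}
Assume \eqref{A1} and \eqref{A2}. For every $T<\infty$,
\begin{equation}\label{star}
\sup_j\ \sup_{0\le t\le T}\ \sup_{x_0}\int_{I_2(t)}|\vk_j|^2\,ds<\infty.
\end{equation}
\end{lem}

\begin{proof}
Take $\mu=0$. Use ambient weights in case (a) and intrinsic weights in case (b). Let $S_R(t)$ be the supremum of $H_R(t)$ over all centres, for the solution $\gm_j$. It is continuous in $t$. Covering by balls or arcs of size $R$ shows that $H_{4R}\le CS_R$ for every centre. Finitely many $j$ do not affect \eqref{star}. So it suffices to bound $S_R$ for one value of $R$ and all large $j$.

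In case (b), inequality \eqref{intr} gives
\[
S_R(t)\le S_R(0)+C_1\int_0^tS_R\bigl(1+R^{-2}S_R^2\bigr)dt',
\]
with $C_1$ independent of $R$ and $j$. Lemma \ref{approx} and (b) give $\limsup_jS_R(0)=o(R)$. Fix $R$ such that $S_R(0)\exp(2C_1T)<R$ for all large $j$. Gronwall's inequality and continuity then give $S_R\le R$ on $[0,T]$.

In case (a), there is $A_0$ such that $S_R(0)\le A_0R^3$ for all $R\ge1$ and all $j$. By \eqref{ric},
\[
S_R(t)\le S_R(t_1)+C\int_{t_1}^tS_R\bigl(1+R^{-3}S_R\bigr)dt'.
\]
Hence, for each $A>0$, there is $\delta(A)>0$, independent of $R$ and $j$, such that
\begin{equation}\label{restart}
S_R(t_1)\le AR^3\quad\Longrightarrow\quad S_R\le2AR^3\ \text{ on }[t_1,t_1+\delta(A)].
\end{equation}
Let $T^*$ be the supremum of the times $T$ for which \eqref{star} holds. Then $T^*\ge\delta(A_0)$. Suppose that $T^*<\infty$, and let $t_1<T^*$. By Lemma \ref{interior}(i) there is $M$ such that $|\vk_j|\le M$ on $[0,t_1]$ for all $j$. Choose $R\ge1+M$. Then \eqref{lin} gives $H_R'\le C_2H_R$ on $[0,t_1]$, where $C_2$ depends only on $n$ and $\lm$. Thus
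\[
S_R(t_1)\le A_1R^3,\qquad A_1:=A_0\exp(C_2T^*).
\]
The radius $R$ depends on $t_1$, but $A_1$ does not. By \eqref{restart}, the bound \eqref{star} holds up to time $t_1+\delta(A_1)$. For $t_1$ close to $T^*$ this contradicts the definition of $T^*$.
\end{proof}

We can now prove Theorem \ref{main}(i), including the case $\lm=0$.

\begin{thm}\label{exist}
Let $\lm\ge0$, and let $\gm_0$ satisfy \eqref{A1} and \eqref{A2}. Then \eqref{SS} has exactly one solution with bounded geometry.
\end{thm}

\begin{proof}
\emph{Existence.} By Lemmas \ref{local} and \ref{interior}(i), every $\pd_s^k\vk_j$ is bounded on $\R\times[0,T]$ uniformly in $j$. The function $g=|\pd_x\gm_j|$ solves $\pd_tg=-(\vk_j\cdot V_j)g$ with $g=1$ at $t=0$. So $g$ and $1/g$ are uniformly bounded, and by induction so is every $\pd_x^kg$. Consequently all derivatives of $\gm_j$ in $x$ and $t$ of positive order are uniformly bounded on $\R\times[0,T]$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges in $C^\infty_{\rm loc}(\R\times[0,\infty))$. The limit solves \eqref{SS} and has bounded geometry.

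\emph{Uniqueness.} Local well-posedness is treated in \cite[Appendix A]{MR}. For completeness we give a direct proof, using the energy method of Kotschwar \cite{K}. Let $\gm$ and $\tilde\gm$ be two solutions with bounded geometry on $[0,T]$. Put
\[
U_j=\pd_s^j\gm-\pd_{\tilde s}^j\tilde\gm,\qquad w=1-\frac{|\pd_x\tilde\gm|}{|\pd_x\gm|},\qquad z=\pd_sw.
\]
Since $\pd_s=(1-w)\pd_{\tilde s}$, we have
\[
\pd_sU_j=U_{j+1}+w\,\pd_{\tilde s}^{j+1}\tilde\gm,\qquad \pd_s^2U_j=U_{j+2}+O(|w|+|z|).
\]
By \eqref{high} and \eqref{comm},
\[
\pd_tU_j=-2U_{j+4}+\sum_{i=1}^{j+3}A_{ji}U_i,\qquad
\pd_tw=(1-w)(\tilde\vk\cdot\tilde V-\vk\cdot V)=\sum_{i=1}^4A_iU_i,
\]
where the coefficients and their $s$-derivatives are bounded. It follows that $|\pd_tz|\le C(|U_1|+\dots+|U_5|+|w|+|z|)$.

Let $\psi=\exp(-\langle x\rangle)$, so that $|\pd_s\psi|+|\pd_s^2\psi|\le C\psi$, and put
\[
y=\int\psi\bigl(|U_1|^2+|U_2|^2+|U_3|^2+w^2+z^2\bigr)ds,\qquad X_i^2=\int\psi|U_i|^2ds.
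\]
In the expression for $y'$, substitute $U_6=\pd_sU_5+O(|w|)$ and $U_7=\pd_s^2U_5+O(|w|+|z|)$, and integrate by parts. This gives
\[
y'\le-4X_5^2+C(X_5+X_4+y^{1/2})(X_4+y^{1/2}).
\]
One more integration by parts gives $X_4^2\le C(X_5+X_4+y^{1/2})y^{1/2}$. Young's inequality yields $y'\le Cy$. As $y(0)=0$, we get $y\equiv0$. Hence all $U_j$ vanish, $V=\tilde V$, and $\gm=\tilde\gm$.
\end{proof}

\subsection{Convergence to a stationary solution}

In the rest of the paper $\lm>0$, the curve $\gm_0$ satisfies \eqref{A1} and \eqref{A3}, and $\gm$ is a solution of \eqref{SS} with bounded geometry. We use ambient weights centred at the origin and take $\mu=\lm^2$. The vector $\be$ in $h$ is $0$, except in Section \ref{sec33}. The next two lemmas hold for any $|\be|\le1$. Put
\[
N_r(t)=\sup_{R\ge r}\frac{H_R(t)}R,\qquad r\ge1.
\]
On a finite time interval, $h$, $|\pd_x\gm|$ and $|\gm-\gm_0|$ are bounded. So \eqref{A3} shows that $N_1$ is bounded on such an interval.

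\begin{lem}\label{budget}
There is $K_0\ge1$ such that, for $T\ge1$ and $r\ge K_0\sqrt T$,
\[
\sup_{0\le t\le T}H_r(t)\le2rN_r(0),\qquad \int_0^TD_r\,dt\le8rN_r(0).
\]
\end{lem}

\begin{proof}
For $R\ge r$, integrate \eqref{ric} and divide by $R$:
\[
\frac{H_R(t)}R+\frac1{4R}\int_0^tD_R\,dt'\le y(t):=N_r(0)+\frac C{r^2}\int_0^t(N_r+N_r^2)\,dt'.
\]
Thus $N_r\le y$ and $y'\le Cr^{-2}(1+y)y$. If $r^2\ge2CT(1+2N_1(0))$, it follows that $y\le2N_r(0)$ on $[0,T]$.
\end{proof}

Lemma \ref{budget} allows an energy of order $r$ to gather in a unit ball. We show that this does not happen at times of small dissipation.

\begin{lem}\label{good}
For each $\Lambda>0$ there are constants $r_0$ and $C_k$, $k\ge0$, with the following property. Suppose that $t\ge1$, $r\ge\max\{K_0\sqrt t,r_0\}$, and
\begin{equation}\label{small}
rD_r(t)+r\int_{t-1}^tD_r\,dt'\le\Lambda.
\end{equation}
Then $|\pd_s^k\vk(x_0,t)|\le C_k$ whenever $|\gm(x_0,t)|\le r$.
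\end{lem}

\begin{proof}
Put $M=1+(rD_r)^{1/2}$. Then $M(t)^2+\int_{t-1}^tM^2dt'\le4+2\Lambda$. Let $[t_*,t]$ be the largest subinterval of $[t-1,t]$ ending at $t$ on which $|\gm(x_0,\cdot)|\le2r$. Take $r_0\ge6$. During this interval the arc $J=I_{r/2}\supset I_3$ lies in $B_{3r}$, where $\vp_r$ is bounded below. Hence, by Lemma \ref{budget},
\[
\int_J|\vk|^2ds\le Cr,\qquad \int_J|V|^2ds\le CM^2/r.
\]
Lemma \ref{point} and \eqref{sigma} now give
\begin{equation}\label{onJ}
|\vk|^2\le|F_0|\le CM,\qquad |\pd_t\sigma|\le CM\qquad\text{on }J.
\end{equation}

Let $\eta=\eta(\sigma)$ be a fixed cut-off function that equals $1$ on $I_2$ and is supported in $I_3$. Put $c=\int\eta\gm\,ds/\int\eta\,ds$. The denominator is constant in time, and the time derivative of $\gm$ at fixed $\sigma$ is $V-(\pd_t\sigma)\tau$. So $|c'|\le CM$. Since $|c-\gm(x_0,\cdot)|\le3$, we obtain
\[
|\gm(x_0,t_*)|\le r+6+C(4+2\Lambda)^{1/2}.
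\]
This is less than $2r$ if $r_0$ is large. Therefore $t_*=t-1$.

Finally let $y=\int\eta|\vk|^2ds$. Identity \eqref{id} with $\mu=0$ and $\vp=\eta$, together with \eqref{onJ}, gives $|y'|\le CM^2$. Also $y(t)\le CM(t)$. Hence $y\le C(1+\Lambda)$ on all of $[t-1,t]$, and Lemma \ref{interior}(ii) completes the proof.
\end{proof}

The following theorem is a quantitative form of Theorem \ref{main}(ii).

\begin{thm}\label{conv}
For all $K,\ve>0$ there are a set $\mG\subset[1,\infty)$ of lower density at least $1-\ve$ and constants $C$ and $C_k$, $k\ge0$, such that for $t\in\mG$
\begin{equation}\label{quant}
\sup_{\{x:\,|\gm(x,t)|\le2K\sqrt t\}}|\pd_s^k\vk|\le C_k,\qquad
\int_{\{x:\,|\gm(x,t)|\le2K\sqrt t\}}|V|^2\,ds\le\frac C{\sqrt t}.
\end{equation}
This set has the property stated in Theorem \ref{main}{\rm(ii)}.
\end{thm}

\begin{proof}
We may assume that $K\ge K_0$. For $i\ge0$ let $r_i=2K\cdot2^{(i+1)/2}$. For $t\in[2^i,2^{i+1})$, let $\delta(t)$ be the left side of \eqref{small} with $r=r_i$. By Lemma \ref{budget} with $T=2^{i+1}$,
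\[
\int_{2^i}^{2^{i+1}}\delta\,dt\le2r_i\int_0^{2^{i+1}}D_{r_i}\,dt\le16r_i^2N_{r_i}(0).
\]
Therefore
\begin{equation}\label{cheb}
\bigl|\{t\in[2^i,2^{i+1}):\delta(t)>\Lambda\}\bigr|\le\frac{128K^2N_{r_i}(0)}\Lambda\,2^i.
\end{equation}
Choose $\Lambda>256K^2N_1(0)/\ve$. Let $\mG$ consist of the times $t$ with $\delta(t)\le\Lambda$, omitting the finitely many dyadic intervals on which $r_i<r_0$. By \eqref{cheb}, $\mG$ has lower density at least $1-\ve$. Since $r_i\ge2K\sqrt t$, Lemma \ref{good} and the bound $D_{r_i}(t)\le\Lambda/r_i$ give \eqref{quant}.

Now let $t_j$ and $p_j$ be as in Theorem \ref{main}(ii). The arc of length $2K\sqrt{t_j}$ centred at $x_j$ lies in the region covered by \eqref{quant}. By the Arzel\`a--Ascoli theorem, a subsequence of the translated and reparametrized curves converges in $C^\infty_{\rm loc}(\R)$. The second estimate in \eqref{quant} shows that $V\equiv0$ on the limit.
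\end{proof}

We also check that the curve does not leave the region under consideration.

\begin{lem}\label{meet}
Assume \eqref{dir}, which implies \eqref{A3}. Then there is $K$ such that $\gm(\cdot,t)$ meets $B_{K\sqrt t}$ for every $t\ge1$.
\end{lem}

\begin{proof}
In this proof $\be$ is the vector in \eqref{dir}, while $H_R$ is formed with $h=|\vk|^2+\lm^2$. By \eqref{dir} and \eqref{A1}, there is $a\ge1$ such that $|\gm_0|<a(1+|\gm_0\cdot\be|)$. Take $\psi_1\in C_c^\infty(-1,1)$ with $\int\psi_1=1$. Take $\chi\in C_c^\infty(B_{3a})$ with $\chi=1$ on $B_{2a}$, and set $\psi(p)=\chi(p)\psi_1(p\cdot\be)$. For $R\ge1$ put
\[
\Phi(t)=\int\psi(\gm/R)\,\tau\cdot\be\,ds.
\]
At $t=0$ the factor $\chi$ equals $1$ wherever $\psi_1\ne0$, and $\gm_0\cdot\be$ runs from $-\infty$ to $\infty$. Hence $\Phi(0)=R$. Since $\pd_t(\tau\,ds)=\pd_sV\,ds$,
\[
|\Phi'|=\frac1R\Bigl|\int\bigl((\nabla\psi\cdot V)(\tau\cdot\be)-(\nabla\psi\cdot\tau)(V\cdot\be)\bigr)ds\Bigr|\le\frac CR(H_RD_R)^{1/2}.
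\]
For $R\ge K_0\sqrt t$, Lemma \ref{budget} gives $|\Phi(t)-R|\le C\sqrt t$, with $C$ independent of $R$ and $t$. If $R$ is a large fixed multiple of $\sqrt t$, then $\Phi(t)>0$, and so the curve meets $B_{3aR}$.
\end{proof}

\subsection{Classification of the limits}\label{sec33}

It remains to prove Theorem \ref{main}(iii).

\begin{thm}\label{class}
Assume \eqref{A4}. Then \eqref{dir} and \eqref{A3} hold, and there is a set $\mG$ of density one that has the property stated in Theorem \ref{main}{\rm(ii)} for every $K$. Each limit $\hat\gm$ lies in a plane parallel to $\be$. Either $\hat\tau\equiv\be$, or $\hat\tau\to\be$ at both ends and the signed curvature is
\begin{equation}\label{border}
\hat k(s)=\pm\sqrt2\,\lm\sech\bigl(\lm(s-s_0)/\sqrt2\bigr)\quad\text{for some }s_0\in\R.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{A4} and the Cauchy--Schwarz inequality, $\gm_0(x)=x\be+o(|x|)$. This gives \eqref{dir} and \eqref{A3}. Form $h$ with the vector $\be$ of \eqref{A4}, so that $h=|\vk|^2+\frac12\lm^2|\tau-\be|^2$. Then
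\[
H_R(0)\le C\int\exp(-|x|/2R)\,h\,dx=o(R).
\]
Hence $\nu_i:=N_{2^{i/2}}(0)+2^{-i}$ tends to $0$.

Repeat the construction in the proof of Theorem \ref{conv}, using on the $i$-th dyadic interval the values
\[
K=K_0+\nu_i^{-1/8},\qquad \Lambda=\nu_i^{1/2}.
\]
By \eqref{cheb}, the excluded proportion of this interval is $O(\nu_i^{1/4})$. So $\mG$ has density one. For large $i$, Lemma \ref{good} applies with $\Lambda=1$. Since the chosen values of $K$ tend to infinity, the compactness argument works for every fixed $K$.

Let $t\in\mG\cap[2^i,2^{i+1})$ and $r=r_i$. Let $J$ be an arc of length $r$ centred at a point of $B_r$. By Lemma \ref{budget} and the definition of $\mG$,
\[
\int_Jh\,ds\le C\nu_ir,\qquad \int_J|V|^2ds\le C\nu_i^{1/2}/r.
\]
Lemma \ref{point} then shows that $\sup_J|F-\lm^2\be|\to0$ as $i\to\infty$.

Next consider the trivector $W=\tau\wedge\vk\wedge F$. Since $\pd_s\vk$ is a linear combination of $\tau$ and $F$, we have $\pd_sW=\tau\wedge\vk\wedge V$. Therefore
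\[
\sup_J|W|\le\inf_J|\vk|\,\sup_J|F|+\int_J|\vk||V|\,ds\le C\nu_i^{1/2}+C\nu_i^{3/4}\to0.
\]

Thus every limit satisfies $\hat F\equiv\lm^2\be$ and $\hat\tau\wedge\hat\vk\wedge\be\equiv0$. The first identity is the ordinary differential equation
\[
2\hat\tau''=(\lm^2-3|\hat\tau'|^2)\hat\tau-\lm^2\be.
\]
By the second, $\hat\tau(0)$, $\hat\tau'(0)$ and $\be$ lie in a two-dimensional subspace. By uniqueness for the equation, $\hat\tau$ stays in that subspace.

Let $\theta$ be the angle from $\be$ to $\hat\tau$. The tangential and normal components of $\hat F=\lm^2\be$ read
\[
(\theta')^2=\lm^2(1-\cos\theta),\qquad 2\theta''=\lm^2\sin\theta.
\]
If $\theta'$ vanishes somewhere, then $\theta\in2\pi\mathbb Z$ there. So $\theta$ is constant and $\hat\tau\equiv\be$. Otherwise we may take $0<\theta<2\pi$, and $\theta'=\pm\sqrt2\,\lm\sin(\theta/2)$. Hence
\[
\theta=4\arctan\exp\bigl(\pm\lm(s-s_0)/\sqrt2\bigr).
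\]
This gives \eqref{border} and $\hat\tau\to\be$.
\end{proof}

Theorems \ref{exist}, \ref{conv} and \ref{class} together prove Theorem \ref{main}.

\begin{rem}\label{sharp}
In Theorem \ref{class}, the bound $o(R)$ in \eqref{A4} cannot be replaced by $\ve R$ for any $\ve>0$. For a modulus $q\in(0,1)$, the planar curve with signed curvature
\[
k=a\dn(as/2,q),\qquad a^2=\frac{2\lm^2}{2-q^2},
\]
is stationary and has $\mE=\infty$. Its force is constant, with $|F|=a^2-\lm^2$. For $\be=F/|F|$, formula \eqref{force} gives $\tau\cdot\be=(\lm^2-k^2)/|F|$. As $q\to1$, we have $|F|\to\lm^2$, and the mean of $k^2$ over a period tends to $0$. Hence the mean of $k^2+|\tau-\be|^2$ tends to $0$. For $q$ near $1$, the periodic function $\tau\cdot\be$ has positive mean, so the curve satisfies \eqref{A1}--\eqref{A3} and \eqref{dir}.
\end{rem}

\begin{rem}
We do not know whether \eqref{A1} alone implies global existence. For bounded curvature the intrinsic energy $H_R$ may be of order $R$, and then \eqref{intr} gives only a finite lifespan. By Theorem \ref{exist}, a counterexample in $\R^2$ or $\R^3$ would have to violate both \eqref{uloc} and \eqref{A2}(b). We also leave open whether the exceptional times in Theorem \ref{main} are needed for this flow. For general gradient systems on the line they are needed; see \cite[Example 5.7]{GS2}.
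\end{rem}

\end{document}
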